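\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\overline{X}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rB}{\rho^{\mathsf B}}
\newcommand{\rF}{\rho^{\mathsf F}}
\newcommand{\rU}{\rho^{\mathsf U}}

\title{The Achievable Regret Rates in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Lipschitz multi-armed bandit problem the arms form a metric space and the expected payoff is a Lipschitz function. Kleinberg and Slivkins proved that, with instance-dependent constants, a metric space either admits every regret rate in $\omega(\log t)$ or admits none in $o(\sqrt t)$. In the second case, prior work determines only the exponent of the best rate. Which rates can be achieved? We answer this for every metric space and every function $f$. On an infinite space, and for $f\notin\Omega(t)$, regret $O(f(t))$ is achievable if and only if $f\in\omega(\log t)$ and the completion of the space is compact and is a countable union of sets of minimax regret $O(f(t))$. The last condition is an explicit bound on packing numbers. No logarithmic factor is lost, and $f$ need not be regular. It follows that the hard side of the dichotomy excludes $\sqrt t$ itself, that this is best possible, and that every regular rate between $\sqrt t$ and $t$ is optimal for some space.

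The same criterion, without the logarithmic threshold, holds for the three known experts versions of the problem. With full feedback it closes the gap between the exponents $\frac{b-1}{b}$ and $\frac{b+1}{b+2}$, where $b$ is the max-min log-covering dimension: the second is correct. When every sampled payoff function is Lipschitz, the criterion is expressed through Talagrand's $\gamma_2$ functional.
\end{abstract}

\section{Introduction}

In a stochastic multi-armed bandit (MAB) problem, an algorithm plays one arm per round and receives a random payoff whose distribution depends on that arm. Its \emph{regret} $R(t)$ is the expected amount by which its first $t$ payoffs fall short of those of the best arm. With finitely many arms, the optimal regret is of order $\log t$~\cite{LR85,ACF02}. With infinitely many arms some structure is needed. In the \emph{Lipschitz MAB problem}~\cite{KSU08}, the arms form a known metric space $(X,d)$, payoffs lie in $[0,1]$, and the expected payoff $\mu$ is $1$-Lipschitz.

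Following Kleinberg and Slivkins~\cite{KS10}, call the problem on $X$ \emph{$f$-tractable} if some algorithm satisfies $R(t)\le C_{\mathcal I}f(t)$ for all $t$ on every instance $\mathcal I$. Their main theorem is a dichotomy. If the completion $\bX$ of $X$ is compact and countable, the problem is $f$-tractable for every $f\in\omega(\log t)$. Otherwise it is not $f$-tractable for any $f\in o(\sqrt t)$. For compact uncountable spaces, Kleinberg, Slivkins and Upfal~\cite{KSU08} found the critical exponent. If $\kappa$ is the max-min-covering dimension, then $t^\gamma$ is achievable for $\gamma>\frac{\kappa+1}{\kappa+2}$ and not for $\gamma<\frac{\kappa+1}{\kappa+2}$. These results are collected in~\cite[Table~1]{KSU19}, which to our knowledge is the state of the art. They leave the rates at the critical exponent largely undecided, and so we ask:
\begin{itemize}
\item Given $X$ and $f$, is the problem on $X$ $f$-tractable? Does any uncountable space admit regret $O(\sqrt t)$? When is the critical exponent attained? Are there other gaps like the one between $\log t$ and $\sqrt t$?
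\end{itemize}

\xhdr{Our contributions.}
A \emph{rate} is any function $f:\N\to[1,\infty)$. It is \emph{nontrivial} if $\liminf_t f(t)/t=0$; every algorithm achieves every other rate. Replacing $d$ by $\min(d,1)$ does not change the problem, so we assume throughout that $d\le1$.

\begin{definition}\label{def:small}
For a finite set $S$ with $|S|\ge2$, let $\sep(S)$ be the smallest distance between two of its points. For $Y\subseteq\bX$ let
\[
\rB_Y(t)=\sup_{S\subseteq Y}\ \min\big\{t\cdot\sep(S),\ \sqrt{t\,|S|}\big\},
\]
where the supremum is over such sets $S$, and is $0$ if there are none. Call $Y$ \emph{$f$-small} if $\rB_Y=O(f)$.
\end{definition}

Up to a universal factor, $\rB_Y(t)$ is the minimax regret on $Y$ at time $t$. We use this only as intuition. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $X$ be an infinite metric space and $f$ a nontrivial rate. The Lipschitz MAB problem on $X$ is $f$-tractable if and only if all of the following hold:
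\begin{enumerate}
\item[(i)] $\bX$ is compact;
\item[(ii)] $\bX$ is a countable union of $f$-small sets;
\item[(iii)] $f\in\omega(\log t)$.
\end{enumerate}
Condition (ii) may be replaced by
\begin{enumerate}
\item[(ii$'$)] every nonempty $Y\subseteq\bX$ has a nonempty, relatively open, $f$-small subset.
\end{enumerate}
\end{theorem}

A finite space with at least two points is $f$-tractable if and only if $\log t=O(f)$ (Section~\ref{sec:log}), so the classification is complete. If $f\in o(\sqrt t)$, an $f$-small set has at most one point and (ii) says that $\bX$ is countable. Thus Theorem~\ref{thm:main} contains the dichotomy of~\cite{KS10}. It also gives that dichotomy its sharp form, and shows that there is no further gap.

\begin{corollary}\label{cor:dichotomy}
On every metric space, either the Lipschitz MAB problem is $f$-tractable for all $f\in\omega(\log t)$, or it is $f$-tractable only for $f\in\omega(\sqrt t)$. For every rate $f\in\omega(\sqrt t)$, it is $f$-tractable on some uncountable compact space.
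\end{corollary}

\begin{corollary}\label{cor:spectrum}
Suppose $h(t)/\sqrt t$ is nondecreasing and unbounded, and $h(t)/t$ is nonincreasing and tends to $0$. Then there is a compact space on which the Lipschitz MAB problem is $f$-tractable if and only if $h=O(f)$.
\end{corollary}

Kleinberg and Slivkins also introduced three \emph{experts} versions of the problem. With \emph{double feedback}, the algorithm may observe one extra arm per round at no cost. With \emph{full feedback}, it may observe all arms. The \emph{uniformly Lipschitz} problem has full feedback, and in addition each sampled payoff function is $1$-Lipschitz. For double feedback we keep Definition~\ref{def:small}. For the other two versions we define $f$-small sets using, respectively,
\[
\rF_Y(t)=\sup_{S\subseteq Y}\ \min\big\{t\cdot\sep(S),\ \sqrt{t\ln|S|}\big\},
\qquad
\rU_Y(t)=\sqrt t\ \sup_{S\subseteq Y,\ |S|\le2^t}\gamma_2(S).
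\]
Here $\gamma_2$ is the Fernique--Talagrand functional, recalled in Section~\ref{sec:uniform}.

\begin{theorem}\label{thm:experts}
Let $X$ be any metric space and $f$ a nontrivial rate. Each of the three experts problems on $X$ is $f$-tractable if and only if (i) and (ii) hold, with the corresponding notion of an $f$-small set. Again (ii) may be replaced by (ii$'$).
\end{theorem}

For full feedback, \cite{KS10} placed the critical exponent between $\frac{b-1}{b}$ and $\frac{b+1}{b+2}$, where $b=\mathtt{MaxMinLCD}(X)$. We determine this exponent, and also when critical exponents are attained. Let $N_\delta(Y)$ be the least number of sets of diameter at most $\delta$ that cover $Y$.

\begin{corollary}\label{cor:exponent}
Let $X$ be compact and uncountable, let $\kappa>0$, and let $\gamma=\frac{\kappa+1}{\kappa+2}$.
\begin{enumerate}
\item[(a)] The MAB problem is $t^\gamma$-tractable if and only if $X$ is a countable union of sets $Y$ with $N_\delta(Y)=O(\delta^{-\kappa})$. The same holds for full feedback with $\ln N_\delta(Y)$ in place of $N_\delta(Y)$.
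\item[(b)] If $b=\mathtt{MaxMinLCD}(X)<\infty$, the critical exponent for full feedback is $\frac{b+1}{b+2}$.
\end{enumerate}
\end{corollary}

For example, on $[0,1]$ the optimal rates are exactly $t^{2/3}$ for bandit and double feedback, $\sqrt{t\log t}$ for full feedback, and $\sqrt t$ for the uniformly Lipschitz problem.

\xhdr{Connection to point-set topology.}
Call a nonempty set $Y$ \emph{nowhere $f$-small} if none of its nonempty relatively open subsets is $f$-small. Condition (ii$'$) says that there is no such set. These sets play the role that perfect sets play in~\cite{KS10}. We prove that a nowhere $f$-small set rules out $f$-tractability, and that a countable cover by $f$-small sets yields an algorithm. The two halves meet in the following version of the Cantor--Bendixson theorem.

\begin{lemma}\label{lm:topology}
If $\bX$ is compact, then (ii$'$) implies (ii).
\end{lemma}

The lower bound mixes hard instances with rapidly decreasing weights. Each is chosen inside the region where the previous mixture is flat and optimal. The algorithm treats the sets of the cover unequally: an optimum in the $n$-th set costs an extra factor that depends only on $n$, and the instance-dependent constant absorbs it.

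\xhdr{Accessing the metric space.}
Earlier algorithms rely on a well-ordering of the space~\cite{KS10} or a transfinite decomposition~\cite{KSU08}, with oracles for these structures. Ours use only finite nets of the sets in the cover or, for countable spaces, nets and an enumeration. We make no claim about computational efficiency.

\xhdr{Related work and discussion.}
Our guarantees are per-metric: the constant depends on the instance but the rate does not. A complementary line of work adapts the rate to the payoff function, from the zooming algorithm~\cite{KSU08} to the recent integral bounds of Potfer and Perchet~\cite{PP26}. We do not address that question, nor leading constants.

Condition (ii) resembles the theorem of Benedek and Itai~\cite{BI94} that a class is nonuniformly learnable if and only if it is a countable union of VC classes; see~\cite{Lu23} for an online analogue. Lower bounds that hold infinitely often on a single instance are studied in~\cite{AL98,BHMHY21}. The passage from (ii$'$) to (ii) is familiar from the theory of packing dimension~\cite{Tricot82}.

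Under bandit feedback, adapting to one of several classes generally has a polynomial cost~\cite{LC18,Hadiji19}. We avoid it because all our classes have the same rate. The tool is Lattimore's bound for unequally weighted arms~\cite{Lat15}. Lemma~\ref{lm:weighted} is essentially his result. We include a short proof that uses the Tsallis regularizer~\cite{AB09,ZS21} with biased losses, a device related to~\cite{FGMZ20}. The countable case and the necessity of compactness are due to~\cite{KS10}, as is the impossibility of $O(\log t)$ regret on infinite spaces. We reprove them in the generality that arbitrary rates require.

\xhdr{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} gives the lower bound and Section~\ref{sec:upper} the algorithms. Section~\ref{sec:log} proves that (iii) is necessary. Section~\ref{sec:boundary} does the same for (i) and assembles the theorems. The arguments specific to the uniformly Lipschitz problem are in Section~\ref{sec:uniform}, and the corollaries are proved in Section~\ref{sec:cor}. The divergence computations are in Appendix~\ref{app:KL}, and Lemma~\ref{lm:topology} is proved in Appendix~\ref{app:topology}.

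\section{Preliminaries}\label{sec:prelim}

\xhdr{Instances and feedback.}
An \emph{instance} is a distribution $P$ on functions $\pi:X\to[0,1]$ whose mean $\mu=\mu_P$ is $1$-Lipschitz. In round $s$ the algorithm picks $x_s\in X$, and an independent $\pi_s\sim P$ is drawn. The algorithm then observes $\pi_s(x_s)$ (bandit feedback), or this and $\pi_s(x_s')$ for a second arm of its choice (double feedback), or $\pi_s$ (full feedback). Our algorithms query only finitely many values of each $\pi_s$. Algorithms are measurable and may be randomized. With $\mu^*=\sup\mu$, the regret is
\[
R(t)=R_{\A,P}(t)=\E\sum_{s\le t}\big(\mu^*-\mu(x_s)\big).
\]
It is nondecreasing in $t$. In all four models, a mixture of instances is an instance. An algorithm for any of the models is also an algorithm for the uniformly Lipschitz one.

\xhdr{Metric topology.}
$B(y,r)$ denotes an open ball. A Lipschitz function on $X$ extends uniquely to $\bX$ with the same supremum, and we identify it with its extension. If $\bX$ is compact, $\mu$ has a maximizer in $\bX$. An \emph{$r$-net} of $Y$ is a set within distance $r$ of every point of $Y$.

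\xhdr{Small sets.}
We write $\rho$ for whichever of $\rB,\rF,\rU$ belongs to the model at hand. Subsets of $f$-small sets are $f$-small.

\begin{lemma}\label{lm:basic}
Let $Y\subseteq\bX$ be nonempty.
\begin{enumerate}
\item[(a)] $\rho_Y(t)/\sqrt t$ is finite and nondecreasing. It is positive if $|Y|\ge2$.
\item[(b)] If $Y$ is infinite, then $\rB_Y$ and $\rF_Y$ are in $\omega(\sqrt t)$.
\item[(c)] For $\rho=\rB_Y(t)$, the set $Y$ has a $(\rho/t)$-net $S$ with $|S|\le\max(1,\rho^2/t)$. For $\rho=\rF_Y(t)$, it has a $(\rho/t)$-net $S$ with $\ln|S|\le\rho^2/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definitions and $d\le1$. For (b), fix an arbitrarily large finite $S\subseteq Y$ and let $t\to\infty$. For (c), if $\sep(S)>\rho/t$, then the second term in the minimum is at most $\rho$, which bounds $|S|$ as stated. A maximal subset of $Y$ with all pairwise distances above $\rho/t$ is therefore the required net.
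\end{proof}

By (a), the sum of $\rho_Y(T)$ over the powers of two $T\le t$ is at most $4\rho_Y(t)$.

\section{Lower bounds via a nowhere small subspace}\label{sec:lower}

This section applies to all four models and does not assume compactness.

\begin{theorem}\label{thm:lower}
If $\bX$ has a nowhere $f$-small subset, then the problem on $X$ is not $f$-tractable.
\end{theorem}

We start from a lower bound for one time horizon, in which the hard instance is flat at its optimum.

\begin{lemma}\label{lm:horizon}
There is a universal constant $c>0$ with the following property. Let $U\subseteq\bX$ have at least two points, let $t\in\N$, and let $\A$ be an algorithm. Then there is an instance $Q$, supported on finitely many continuous functions, such that $R_{\A,Q}(t)\ge c\,\rho_U(t)$ and $\mu_Q$ equals its supremum on a neighborhood in $\bX$ of some point of $U$.
\end{lemma}

The proof is in Appendix~\ref{app:KL} for bandit, double and full feedback, and in Section~\ref{sec:uniform} for the uniformly Lipschitz problem.

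\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y$ be nowhere $f$-small and fix an algorithm $\A$. We construct instances $P_i$, times $t_i$, and open sets $V_i\subseteq\bX$ that meet $Y$, such that $\mu_{P_i}$ equals its supremum on $V_i$ and
\begin{equation}\label{eq:hump}
R_{\A,P_i}(t_i)\ge i\,f(t_i)+1\qquad(i\ge1).
\end{equation}
Let $P_0$ be a point mass on a constant function, $t_0=1$ and $V_0=\bX$.

At step $i$, put $\eta_i=2^{-i}/(3t_{i-1}^2)$ and $U=Y\cap V_{i-1}$. Since $U$ is not $f$-small, there is $t_i>t_{i-1}$ with
\[
c\,\eta_i\,\rho_U(t_i)\ge i\,f(t_i)+1.
\]
Define an algorithm $\A_i$ that copies the choices of $\A$. In each round, with probability $\eta_i$ it passes the true feedback to $\A$. Otherwise it passes feedback from a private sample of $P_{i-1}$. Apply Lemma~\ref{lm:horizon} to $U$, $t_i$ and $\A_i$. This gives an instance $Q_i$ whose mean is maximal on an open set $V$ that meets $U$. Set
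\[
P_i=(1-\eta_i)P_{i-1}+\eta_iQ_i,\qquad V_i=V_{i-1}\cap V.
\]
The set $V_i$ meets $Y$, and both $\mu_{P_{i-1}}$ and $\mu_{Q_i}$ are maximal on it. Hence so is $\mu_{P_i}$, and for every $x$,
\[
\mu^*_{P_i}-\mu_{P_i}(x)\ge\eta_i\big(\mu^*_{Q_i}-\mu_{Q_i}(x)\big).
\]
The arms played by $\A$ on $P_i$ have the same law as those played by $\A_i$ on $Q_i$. Therefore $R_{\A,P_i}(t_i)\ge\eta_iR_{\A_i,Q_i}(t_i)$, which gives~\eqref{eq:hump}.

The total variation distance from $P_{i-1}$ to $P_i$ is at most $\eta_i$. So the $P_i$ converge to a countably supported instance $P$, at distance $\tau_i\le\sum_{j>i}\eta_j\le1/(3t_i^2)$ from $P_i$. The means of $P$ and $P_i$ differ by at most $\tau_i$ everywhere, and the laws of their first $t_i$ samples differ by at most $t_i\tau_i$. Thus the two regrets at time $t_i$ differ by at most $2t_i\tau_i+t_i^2\tau_i\le1$. By~\eqref{eq:hump}, $R_{\A,P}(t_i)\ge i\,f(t_i)$ for every $i$.
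\end{proof}

\section{Tractability for countable unions of small sets}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Suppose $\bX$ is compact and is the union of $f$-small sets $X_1,X_2,\ldots$. Then the problem on $X$ is $f$-tractable in each experts model, and also in the bandit model if $f\in\omega(\log t)$.
\end{theorem}

We may assume that the $X_n$ are nonempty. If one of them has two points, then $\sqrt t=O(f)$ by Lemma~\ref{lm:basic}(a). Sections~\ref{sec:bandit} and~\ref{sec:full} treat this case, using \emph{phases} that consist of the rounds $T,\ldots,2T-1$ for $T=1,2,4,\ldots$. Otherwise $\bX$ is countable, and Section~\ref{sec:countable} applies.

\subsection{Bandit and double feedback}\label{sec:bandit}

\begin{lemma}[cf.~\cite{Lat15}]\label{lm:weighted}
Consider finitely many arms $j$, a horizon $T$, and numbers $b_j\in(0,T]$. There is a bandit algorithm whose expected regret against each arm $j$ over $T$ rounds is at most $2b_j+5\sum_iT/b_i$.
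\end{lemma}

\begin{proof}
Define the losses $\ell_{s,i}=1-\pi_s(i)+b_i/T\in[0,2]$ and the regularizer $\Psi(p)=\sum_i\big(b_ip_i-2\sqrt{Tp_i}\big)$. In round $s$, play an arm $j_s$ drawn from the probability vector $p_s$ that minimizes $\Psi(p)+\sum_{r<s}\langle p,\hat\ell_r\rangle$, and set $\hat\ell_{s,i}=\ell_{s,i}\mathbf 1\{j_s=i\}/p_{s,i}$. All coordinates of $p_s$ are positive. The standard inequality for following the regularized leader~\cite[Ch.~28]{LS20} is
\begin{equation}\label{eq:ftrl}
\sum_{s\le T}\langle p_s-e_j,\hat\ell_s\rangle\le\Psi(e_j)-\min\Psi+\sum_{s\le T}\Big[\langle p_s-p_{s+1},\hat\ell_s\rangle-D(p_{s+1},p_s)\Big].
\end{equation}
Here $e_j$ is a unit vector, and $D(q,p)=\sqrt T\sum_i(\sqrt{p_i}-\sqrt{q_i})^2/\sqrt{p_i}$ is the Bregman divergence of $\Psi$.

We have $\Psi(e_j)\le b_j$ and $\min\Psi\ge-\sum_iT/b_i$. To bound the bracket, use $p_i-q_i\le2\sqrt{p_i}\,(\sqrt{p_i}-\sqrt{q_i})$ and maximize over $\sqrt{p_i}-\sqrt{q_i}$. The bracket is then at most $\sum_ip_{s,i}^{3/2}\hat\ell_{s,i}^2/\sqrt T$. Its expectation given the past is at most
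\[
4\sum_i\sqrt{p_{s,i}/T}\ \le\ \frac{\langle p_s,b\rangle}{T}+\sum_i\frac4{b_i}.
\]
The left side of~\eqref{eq:ftrl} has expectation equal to the regret against $j$ plus $\E\sum_s\langle p_s,b\rangle/T-b_j$. The terms $\langle p_s,b\rangle/T$ cancel, and the bound follows.
\end{proof}

\begin{lemma}\label{lm:bandit}
Let $X_1,X_2,\ldots$ be nonempty subsets of $\bX$, and let $g(t)\ge\sqrt t$. There is a bandit algorithm such that, whenever $X_n$ contains a maximizer of $\mu$, the regret in the phase of length $T$ is at most
\[
6\cdot2^n\max\big\{g(T),\ \rB_{X_n}(T)^2/g(T)\big\}.
\]
\end{lemma}

\begin{proof}
Fix the phase. Write $G=g(T)$, $\rho_n=\rB_{X_n}(T)$ and $B_n=2^n\max(G,\rho_n^2/G)$. Take the net of $X_n$ from Lemma~\ref{lm:basic}(c), and move each of its points into $X$ by a distance of at most $1/T$. Call the result $S_n$. Since $T\le G^2$,
\[
|S_n|\,T\le\max(G^2,\rho_n^2)=2^{-n}B_nG.
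\]
Run the algorithm of Lemma~\ref{lm:weighted} on the disjoint union of the finitely many $S_n$ with $B_n\le T$, taking $b_j=B_n$ for $j\in S_n$. If there are none, play arbitrarily. By the display, $\sum_jT/b_j\le\sum_n2^{-n}G\le G$.

Suppose $X_n$ contains a maximizer. If $B_n>T$, the claim is trivial. Otherwise some arm of $S_n$ is within $(\rho_n+1)/T$ of that maximizer, so the regret is at most $\rho_n+1+2B_n+5G$. Each of $\rho_n$, $1$ and $G$ is at most $B_n/2$.
\end{proof}

To deduce Theorem~\ref{thm:upper} when $\sqrt t=O(f)$, choose $C_n\ge1$ with $\rB_{X_n}\le C_nf$, and let
\[
g(t)=\max\Big\{\sqrt t,\ \sup_n\rB_{X_n}(t)/C_n\Big\}.
\]
Then $g=O(f)$, the ratio $g(t)/\sqrt t$ is nondecreasing, and $\rB_{X_n}\le C_ng$. Some $X_n$ contains a maximizer of $\mu$. Summing Lemma~\ref{lm:bandit} over the phases gives $R(t)\le24\cdot2^nC_n^2\,g(t)$. With double feedback we ignore the second arm.

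\subsection{Full feedback}\label{sec:full}

At the end of the phase of length $T$ we choose, for each $n\le T$, a finite set $S_n\subseteq X$ that does not depend on the data. Let $\hat x_n$ be the point of $S_n$ with the highest average payoff in the phase. Comparing $\hat x_n$ with the best point of $S_n$ gives
\begin{equation}\label{eq:erm}
\max_{S_n}\mu-\E\,\mu(\hat x_n)\le\frac1T\,\E\max_{x\in S_n}\sum_s\big(\pi_s(x)-\mu(x)\big),
\end{equation}
where $s$ ranges over the phase. We want $S_n$ to ensure that, if $X_n$ contains a maximizer, then
\begin{equation}\label{eq:candidate}
\mu^*-\E\,\mu(\hat x_n)\le C\,\big(\rho_{X_n}(T)+1\big)/T
\end{equation}
for a universal constant $C$. For full feedback, take the net from Lemma~\ref{lm:basic}(c), moved into $X$ by at most $1/T$. By Hoeffding's lemma, the right side of~\eqref{eq:erm} is at most $\sqrt{\ln|S_n|/(2T)}\le\rF_{X_n}(T)/T$, which proves~\eqref{eq:candidate}. For the uniformly Lipschitz problem, \eqref{eq:candidate} is verified in Section~\ref{sec:uniform}.

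In the next phase, run exponential weights on $\hat x_1,\ldots,\hat x_T$, with initial weights proportional to $2^{-n}$ and learning rate $\eta=T^{-1/2}$. Over its $2T$ rounds, the regret against $\hat x_n$ is at most $(n\ln2)/\eta+2T\eta/8\le n\sqrt T$; see~\cite[Ch.~2]{CL06}. The phases that follow a length $T<n$ cost $O(n)$ in total. Summing over the phases gives $R(t)=O(\rho_{X_n}(t)+n\sqrt t)$, which is $O(f(t))$.

\subsection{Countable spaces}\label{sec:countable}

This case is the positive result of~\cite{KS10}. We give a short proof by identification through enumeration, as in~\cite{Cover73}. List the points of $\bX$ as $z_1,z_2,\ldots$, and let $z^*$ be the first maximizer of $\mu$ in the list.

The subroutine $\mathtt{Find}(k,\alpha)$, for $k\in\N$ and $\alpha\le\frac12$, takes a fixed finite $\frac1k$-net $S\subseteq X$ of $\bX$. It samples each point of $S$ exactly $\lceil\frac{k^2}{2}\ln(2|S|/\alpha)\rceil$ times. This takes at most $c_k\ln(1/\alpha)$ samples, where $c_k$ depends only on $k$ and $X$. For $z\in\bX$, let $\hat\mu(z)$ be the average at a nearest point of $S$. The subroutine returns the first $z_n$ with $\hat\mu(z_n)\ge\max\hat\mu-4/k$.

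With probability at least $1-\alpha$, we have $|\hat\mu-\mu|\le2/k$ on all of $\bX$. In that event $z^*$ passes the test, and every point that passes has $\mu\ge\mu^*-8/k$. Only finitely many points precede $z^*$, and none is optimal. So for all $k\ge k_0(\mu)$, the subroutine returns $z^*$ with probability at least $1-\alpha$. To ``play'' a point $z\in\bX$ in round $s$, we play a point of $X$ within $2^{-s}$ of it, at total extra cost at most $1$.

\xhdr{Bandit feedback.}
Let $T_i=2^{2^i}$, and let epoch $i$ consist of the rounds in $(T_{i-1},T_i]$. The numbers $a_i=\inf_{t>T_{i-1}}f(t)/\ln t$ are nondecreasing and tend to infinity. Let $k_i$ be the largest $k\le i$ with $c_k\le a_i$. It exists for large $i$ and tends to infinity; in the earlier epochs we play arbitrarily. In epoch $i$, run $\mathtt{Find}(k_i,1/T_i)$ and play its output in any remaining rounds. For large $i$ the epoch costs at most $a_i\ln T_i+2$. For $t$ in epoch $i$,
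\[
\sum_{j\le i}a_j\ln T_j\le4a_i\ln T_{i-1}\le4f(t),
\]
and $2i=O(f(t))$. Hence $R(t)=O_\mu(f(t))$.

\xhdr{Experts models.}
In the phase of length $2^i$, run $\mathtt{Find}(k_i,4^{-i})$ on the free observations, where now $k_i$ is the largest $k\le i$ with $c_k\ln4^i\le2^i$. Play its output throughout the next phase. The total regret is at most $O_\mu(1)+\sum_i2^{i+1}4^{-i}<\infty$. This completes the proof of Theorem~\ref{thm:upper}.

\section{The logarithmic threshold}\label{sec:log}

\begin{theorem}\label{thm:log}
Suppose the MAB problem on $X$ is $f$-tractable. If $|X|\ge2$, then $\log t=O(f)$. If $\bX$ has a non-isolated point, then $f\in\omega(\log t)$.
\end{theorem}

\begin{proof}
Take distinct $y,z\in\bX$ and let $r=d(y,z)$. Consider the instances with $\{0,1\}$-valued payoffs and means
\[
\mu_z(x)=\tfrac12-\tfrac14d(x,z),\qquad
\mu_y(x)=\max\big\{\mu_z(x),\ \tfrac12+\tfrac r8-d(x,y)\big\}.
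\]
Let $R_z$ and $R_y$ be the regrets of an $f$-tractable algorithm on them. In Appendix~\ref{app:KL} we show that
\begin{equation}\label{eq:BH}
\frac{32}{r}\big(R_z(t)+R_y(t)\big)\ge t\,\exp\big(-11\,r\,R_z(t)\big).
\end{equation}
If $f(t)=o(\log t)$ along some sequence of times, then along it the left side is $o(\log t)$ and the right side is $t^{1-o(1)}$. This proves the first claim.

Now let $z$ be non-isolated, and suppose $f(t)=O(\log t)$ along a sequence of times. Along it $R_z(t)\le C\ln t$, where $C$ does not depend on $y$. Choose $y$ with $11rC\le\frac12$. The right side of~\eqref{eq:BH} is then at least $\sqrt t$ and the left side is $O(\log t)$, a contradiction.
\end{proof}

Together with the $O(\log t)$ bound of~\cite{ACF02}, the first claim settles finite spaces.

\section{Boundary of tractability, and proof of Theorems~\ref{thm:main} and~\ref{thm:experts}}\label{sec:boundary}

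\begin{lemma}\label{lm:noncompact}
If $\bX$ is not compact, then the problem is not $f$-tractable for any nontrivial $f$, in any of the four models.
\end{lemma}

\begin{proof}
Let $Z=\{z_1,z_2,\ldots\}$ be the set of finitely supported sequences of nonnegative integers. Two sequences that first differ in position $j$ are at distance $2^{-j}$. Each nonempty open $U\subseteq Z$ contains infinitely many points at a common distance $\delta>0$, so $\rF_U(t)\ge\delta t$. By Theorem~\ref{thm:lower}, the full-feedback problem on $Z$ is not $f$-tractable. We reduce it to the uniformly Lipschitz problem on $X$.

As $X$ is not totally bounded, it has points $y_1,y_2,\ldots$ at pairwise distances at least some $\eps>0$. Map each payoff function $\pi$ on $Z$ to
\[
\pi'(x)=\max_j\ \pi(z_j)\,\big(\eps/2-d(x,y_j)\big)_+ .
\]
This function is $1$-Lipschitz, and at each $x$ at most one term is nonzero. The resulting mean $\mu'$ satisfies $\sup\mu'=\frac\eps2\sup\mu$. Run an algorithm for $X$ on these functions. When it plays $x\in B(y_j,\eps/2)$, play $z_j$; when it plays outside these balls, play $z_1$. The point $z$ that we play satisfies $\mu'(x)\le\frac\eps2\mu(z)$. So our regret on $Z$ is at most $2/\eps$ times its regret on $X$.
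\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:experts}]
Suppose the problem is $f$-tractable. Lemma~\ref{lm:noncompact} gives (i) and Theorem~\ref{thm:lower} gives (ii$'$). In the bandit model, Theorem~\ref{thm:log} gives (iii), because an infinite compact space has a non-isolated point. Next, (i) and (ii$'$) imply (ii) by Lemma~\ref{lm:topology}. Finally, (i) and (ii), with (iii) in the bandit model, imply $f$-tractability by Theorem~\ref{thm:upper}.
\end{proof}

\section{Uniformly Lipschitz experts}\label{sec:uniform}

It remains to prove Lemma~\ref{lm:horizon} and inequality~\eqref{eq:candidate} for this model. Both are naturally expressed through the worst-case Rademacher complexity
\[
W_Y(t)=\sup\ \E\max_{x\in S}\sum_{s=1}^t\sigma_s\,g_s(x).
\]
Here the $\sigma_s$ are independent uniform signs, and the supremum is over finite nonempty $S\subseteq Y$ and $1$-Lipschitz functions $g_1,\ldots,g_t$ on $S$. Adding constants to the $g_s$ changes nothing, so we may assume $|g_s|\le1$. Clearly $W_Y$ is nondecreasing. A sum of $k$ signs has expected absolute value at least $\sqrt{k/2}$. Repeating each $g_s$ exactly $k$ times and applying Jensen's inequality therefore gives
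\begin{equation}\label{eq:growth}
W_Y(kt)\ge\sqrt{k/2}\ W_Y(t).
\end{equation}

\subsection{Rademacher complexity and majorizing measures}

For a finite metric space $S$, define
\[
\gamma_2(S)=\inf_\nu\max_{x\in S}\int_0^\infty\sqrt{\ln\big(1/\nu(B(x,r))\big)}\,dr,
\]
where $\nu$ ranges over probability measures on $S$. We use three known theorems, in which $c,C>0$ are universal. For the first two see~\cite[Ch.~2]{Tal21}. The third is from~\cite{Tal87}; see also~\cite{MN13}.
\begin{enumerate}
\item[(T1)] If $(Z_x)$ is centered and $\E e^{\lambda(Z_x-Z_y)}\le e^{\lambda^2d(x,y)^2/2}$ for all $\lambda,x,y$, then $\E\max Z_x\le C\gamma_2(S)$.
\item[(T2)] If $(Z_x)$ is centered Gaussian and $\|Z_x-Z_y\|_2\ge d(x,y)$ for all $x,y$, then $\E\max Z_x\ge c\gamma_2(S)$.
\item[(T3)] There are $S'\subseteq S$ with $\gamma_2(S')\ge c\gamma_2(S)$ and an ultrametric $u$ on $S'$ with $u\le d\le Cu$.
\end{enumerate}

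\begin{lemma}\label{lm:gamma}
$W_Y(t)$ and $\rU_Y(t)$ are within a universal constant factor of each other.
\end{lemma}

\begin{proof}
Given $S$ and $g_1,\ldots,g_t$, keep one maximizer in $S$ for each of the $2^t$ sign vectors. This does not change the maximum. Applying (T1) to the remaining points gives $W_Y(t)\le C\rU_Y(t)$.

Conversely, let $S\subseteq Y$ with $2\le|S|\le2^t$. The function $g_1=d(\cdot,x_0)$, for a suitable $x_0\in S$, shows that $W_Y(1)\ge\diam(S)/2$. By~\eqref{eq:growth},
\begin{equation}\label{eq:diam}
\sqrt t\,\diam(S)\le3W_Y(t).
\end{equation}
This settles $t=1$, so let $t\ge2$. Take $S'$ and $u$ from (T3), and round the values of $u$ down to powers of two. The balls of $(S',u)$ other than $S'$ form a laminar family $\mathcal V$ with $|\mathcal V|\le2^{t+1}$. For $v\in\mathcal V$, let $w_v$ be the $u$-diameter of the smallest ball that properly contains $v$. The balls containing $x$ have distinct weights. Among those that do not contain $y$, the largest weight is $u(x,y)$. Hence the balls that separate $x$ from $y$ have total weight at most $4u(x,y)$, and the balls containing $x$ have total weight at most $2\diam(S)$.

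For $a\in\mathbb R^{\mathcal V}$, let $M(a)=\max_{x\in S'}\sum_{v\ni x}w_va_v$. This function is convex, and is $2\diam(S)$-Lipschitz in the sup norm. Let $\xi_{v,s}$ be independent standard Gaussians, and put
\[
\xi_v=t^{-1/2}\sum_{s\le t}\xi_{v,s},\qquad\beta_v=\sum_{s\le t}\sign(\xi_{v,s}).
\]
The random functions $g_s=\frac14\sum_vw_v\sign(\xi_{v,s})\mathbf 1_v$ are independent, symmetric and $1$-Lipschitz. So $W_Y(t)\ge\frac14\E M(\beta)$.

With $\Phi$ the standard normal distribution function,
\[
\E[\beta_v\mid\xi_v]=t\,\big(2\Phi(\xi_v/\sqrt{t-1})-1\big).
\]
This has the sign of $\xi_v$. Its absolute value is at least $\frac12\min(\sqrt t\,|\xi_v|,\,t)\ge\frac{\sqrt t}{6}|\xi_v'|$, where $\xi'_v$ is $\xi_v$ clipped to $[-3\sqrt t,3\sqrt t]$. The average of $M((\pm a_v)_v)$ over independent signs is convex and even in each $a_v$, hence nondecreasing in $|a_v|$. Conditioning on the $|\xi_v|$, this and Jensen's inequality give $\E M(\beta)\ge\frac{\sqrt t}{6}\E M(\xi')$.

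Finally, $\E\|\xi-\xi'\|_\infty\le2^{t+1}e^{-9t/2}\le1$, and (T2) and (T3) give $\E M(\xi)\ge c'\gamma_2(S)$ for a universal $c'>0$. Therefore
\[
24\,W_Y(t)\ge\sqrt t\,\big(c'\gamma_2(S)-2\diam(S)\big).
\]
Combining this with~\eqref{eq:diam} completes the proof.
\end{proof}

\subsection{The upper bound: proof of (\ref{eq:candidate})}

Let $S_n$ be a finite $\frac1T$-net of $X_n$, chosen inside $X_n$ and then moved into $X$ by at most $1/T$. Each $\pi_s$ is $1$-Lipschitz. By symmetrization, the right side of~\eqref{eq:erm} is at most
\[
\frac2T\,\E\max_{x\in S_n}\sum_s\sigma_s\pi_s(x)\le\frac{2(W_{X_n}(T)+1)}{T}.
\]
A maximizer in $X_n$ is within $2/T$ of $S_n$. Now Lemma~\ref{lm:gamma} gives~\eqref{eq:candidate}.

\subsection{The lower bound: proof of Lemma~\ref{lm:horizon}}

We use the classical argument in which most of the hidden signs are never sampled. Let $m=8t$. By~\eqref{eq:growth}, $W_U(m)\ge2W_U(t)>0$. So there are a finite $S\subseteq U$ and $1$-Lipschitz functions $g_1,\ldots,g_m:S\to[-1,1]$ with
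\[
\E\max_S\sum_{j\le m}\sigma_jg_j\ge\tfrac32W_U(t).
\]
Let $\delta=\sep(S)/4$, and let $p(x)$ be a nearest point of $S$ to $x$, with ties broken by a fixed order. Extend any $\frac14$-Lipschitz function $h:S\to[\frac14,\frac34]$ to $\bX$ by
\[
\tilde h(x)=\max\Big\{0,\ \max_{y\in S}\big[h(y)-(d(x,y)-\delta)_+\big]\Big\}.
\]
This function is $1$-Lipschitz. If $y\ne p(x)$, then $d(x,y)\ge d(y,p(x))/2$, so the term for $y$ is at most $h(p(x))-d(y,p(x))/4+\delta\le h(p(x))$. Thus $\tilde h(x)\le h(p(x))$, with equality when $x$ is within $\delta$ of $S$.

For $\sigma\in\{\pm1\}^m$, the instance $Q_\sigma$ picks $j\le m$ uniformly and outputs the extension of $\frac12+\frac14\sigma_jg_j$. Its mean satisfies
\[
\mu_\sigma(x)\le\frac12+\frac1{4m}\sum_j\sigma_jg_j(p(x)),
\]
with equality within $\delta$ of $S$. In particular, $\mu_\sigma$ is maximal on a neighborhood of a point of $S$.

Now let $\sigma$ be uniform, so that $\E\mu^*_\sigma\ge\frac12+\frac{3}{8m}W_U(t)$. Fix a round $s\le t$, and let $J$ be the set of indices sampled before it. The set $J$ is independent of $\sigma$, and $|J|\le t$. Given $J$, the signs outside $J$ are independent of $x_s$. Hence
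\[
\E\mu_\sigma(x_s)\le\frac12+\frac1{4m}\E\max_S\sum_{j\in J}\sigma_jg_j\le\frac12+\frac{W_U(t)}{4m}.
\]
Summing over the rounds, some $Q_\sigma$ has regret at least $tW_U(t)/(8m)=W_U(t)/64$. Lemma~\ref{lm:gamma} finishes the proof.\qed

\section{The spectrum of rates: proofs of the corollaries}\label{sec:cor}

Given $1\ge r_1\ge r_2\ge\cdots$ positive and tending to $0$, let $K=\{0,1\}^\N$, where sequences that first differ in position $j$ are at distance $r_j$. This space is compact and uncountable. A subset with separation greater than $r_{j+1}$ has at most $2^j$ points, so
\begin{equation}\label{eq:cantor}
\rB_K(t)\le\sup_j\min\big\{r_jt,\ \sqrt{2^jt}\big\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\bX$ is compact and countable, apply Theorem~\ref{thm:upper}. If it is not compact, only trivial rates are tractable. If it is compact and uncountable, any countable cover has an infinite member, so (ii) and Lemma~\ref{lm:basic}(b) force $f\in\omega(\sqrt t)$.

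Given $f\in\omega(\sqrt t)$, choose increasing integers $\tau_j$ with $f(t)\ge\sqrt{2^jt}$ for all $t\ge\tau_j$, and let $r_j=\tau_j^{-1/2}$. For $t<\tau_j$ we have $r_jt\le\sqrt t$. By~\eqref{eq:cantor}, $\rB_K(t)\le\max(\sqrt t,f(t))$, so $K$ is $f$-small.
\end{proof}

The same proof applies to double and full feedback, with constant regret as the first alternative.

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
Scale $h$ so that $h(1)=1$. Let $\tau_j$ be the first $t$ with $h(t)\ge\sqrt{2^jt}$, and let $r_j=h(\tau_j)/\tau_j$. For $t\ge\tau_j$ we have $\sqrt{2^jt}\le h(t)$, and for $t<\tau_j$ we have $r_jt\le h(t)$. So $\rB_K\le h$ by~\eqref{eq:cantor}.

Now let $U$ be a cylinder that fixes the first $m$ coordinates. For large $t$, the largest $j$ with $\tau_j\le t$ exceeds $m$. Then $r_jt\ge h(t)$ and $h(t)<\sqrt{2^{j+1}t}$. The set $U$ contains $2^{j-m}$ points with separation at least $r_j$, so $\rB_U(t)\ge2^{-(m+1)/2}h(t)$. Thus $K$ is $f$-small if $h=O(f)$, and nowhere $f$-small otherwise. Apply Theorems~\ref{thm:lower} and~\ref{thm:upper}.
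\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
For (a), we show that $\rB_Y=O(t^\gamma)$ if and only if $N_\delta(Y)=O(\delta^{-\kappa})$. Put $\delta=t^{\gamma-1}$, so that $\delta^{-\kappa}=t^{2\gamma-1}$. If $\rB_Y(t)\le Ct^\gamma$, then Lemma~\ref{lm:basic}(c) gives $N_{2C\delta}(Y)\le\max(1,C^2\delta^{-\kappa})$. Conversely, a set $S\subseteq Y$ has either $t\cdot\sep(S)\le t^\gamma$ or $|S|\le N_\delta(Y)$. The argument for $\rF$ is the same, with logarithms of the cardinalities.

For (b), recall from~\cite{KS10} that
\[
b=\sup_{Y\subseteq X}\ \inf_{U}\ \limsup_{\delta\to0}\frac{\log\log N_\delta(U)}{\log(1/\delta)},
\]
where $U$ ranges over the nonempty relatively open subsets of $Y$, and singletons are assigned the value $0$. By the equivalence just proved, (ii$'$) holds for $f=t^\gamma$ when $\kappa>b$ and fails when $0<\kappa<b$. Exponents at most $\frac12$ are excluded by (ii) and Lemma~\ref{lm:basic}(b).
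\end{proof}

\appendix

\section{Divergence arguments}\label{app:KL}

These arguments adapt the standard lower bounds for finitely many arms~\cite{ACFS02,LR85}. We use the chain rule for KL-divergence, Pinsker's inequality, and the Bretagnolle--Huber inequality $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$; see~\cite[Chs.~14--15]{LS20}.

\begin{proof}[Proof of Lemma~\ref{lm:horizon} for bandit, double and full feedback]
Choose $S=\{y_1,\ldots,y_k\}\subseteq U$ that attains the supremum in $\rho_U(t)$ within a factor of $2$, and let $\eps=\sep(S)$. The balls $B_j=B(y_j,\eps/2)$ are disjoint. The function
\[
\phi_j(x)=\min\big\{1,\ (2-4d(x,y_j)/\eps)_+\big\}
\]
vanishes outside $B_j$, equals $1$ on $B(y_j,\eps/4)$, and is $(4/\eps)$-Lipschitz. Consider the payoff function $\pi=\frac12+\frac12\sum_j\sigma_j\phi_j$ with independent signs $\sigma_j$. Under $Q_0$ all signs are unbiased. Under $Q_j$ the sign $\sigma_j$ has mean $2\Delta$, where $\Delta\le\eps/4$, and the others are unbiased. The mean of $Q_j$ is $\frac12+\Delta\phi_j$. It is $1$-Lipschitz and is maximal on a neighborhood of $y_j$.

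Fix a round $s\le t$ and let $E_j=\{x_s\in B_j\}$. We choose $\Delta$ so that $\frac1k\sum_jQ_j(E_j)\le\frac67$.

\emph{Bandit or double feedback.} Let $\Delta=\min(\eps/4,\frac18\sqrt{k/t})$. Let $n_j$ be the number of queries in $B_j$ during the first $t$ rounds, so that $\sum_jn_j\le2t$. A query in $B_j$ reveals only $\sigma_j$. Since $-\frac12\ln(1-4\Delta^2)\le3\Delta^2$, the divergence from $Q_0$ to $Q_j$ on histories is at most $3\Delta^2\,\E_0n_j$. Pinsker's and Jensen's inequalities give
\[
\frac1k\sum_jQ_j(E_j)\le\frac1k+\Delta\sqrt{3t/k}\le\frac34.
\]

\emph{Full feedback.} Let $\Delta=\min(\eps/4,\sqrt{\ln k/(8t)})$. The likelihood ratio $L_j$ of $Q_j$ to $Q_0$ on $t$ samples satisfies $\E_0L_j^2=(1+4\Delta^2)^t\le\sqrt k$. The events $E_j$ are disjoint, so by Cauchy--Schwarz,
\[
\frac1k\sum_jQ_j(E_j)\le\frac1k\Big(\sum_j\E_0L_j^2\Big)^{1/2}\le k^{-1/4}\le\frac67.
\]

Under $Q_j$, each round played outside $B_j$ costs $\Delta$. So some $Q_j$ has regret at least $\Delta t/7\ge\rho_U(t)/112$.
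\end{proof}

\begin{proof}[Proof of~\eqref{eq:BH}]
Both means take values in $[\frac14,\frac58]$. Let $B=B(y,r/2)$. If $\mu_y(x)>\mu_z(x)$, then $d(x,y)<\frac r8+\frac14(r+d(x,y))$, so $x\in B$. On $B$ we have $r/2\le d(x,z)\le3r/2$, and hence $\mu_y-\mu_z\le r/2$. It follows that:
\begin{itemize}
\item a round inside $B$ costs at least $r/8$ under $\mu_z$;
\item a round outside $B$ costs at least $r/8$ under $\mu_y$;
\item the payoff distributions agree outside $B$, and inside $B$ their divergence is at most $(r/2)^2/\frac3{16}=\frac43r^2$.
\end{itemize}
Let $n$ be the number of plays in $B$ up to time $t$. Then $\E_zn\le8R_z(t)/r$, so the divergence on histories is at most $11rR_z(t)$. Also $\Pr_z[n>t/2]\le16R_z(t)/(rt)$ and $\Pr_y[n\le t/2]\le16R_y(t)/(rt)$. The Bretagnolle--Huber inequality now gives~\eqref{eq:BH}.
\end{proof}

\section{From local to global: proof of Lemma~\ref{lm:topology}}\label{app:topology}

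Since $\bX$ is compact, its topology has a countable base. Let $G$ be the union of the basic open sets that can be covered by countably many $f$-small sets. Then $G$ can be covered in this way too. Suppose $Y=\bX\setminus G$ is nonempty. By (ii$'$), there is a basic open set $V$ such that $V\cap Y$ is nonempty and $f$-small. Then $V\subseteq G\cup(V\cap Y)$ is covered by countably many $f$-small sets, so $V\subseteq G$. This contradicts $V\cap Y\ne\emptyset$. Hence $G=\bX$.\qed

\end{document}
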